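\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{quest}[thm]{PROBLEM}
\theoremstyle{definition}
\newtheorem{ex}[thm]{EXAMPLE}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On contractible orbispaces and groupoids of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Quillen's $F$-isomorphism theorem to all finite-dimensional orbispaces of finite rank. We deduce that contractible topological orbifolds and contractible complete groupoids of isometries are manifolds, the latter for every metric satisfying the Hilbert--Smith conjecture. Neither finite rank nor completeness can be omitted.
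\end{abstract}

\maketitle

\section{Introduction}

A topological groupoid $X$ is called \emph{contractible} if its classifying space $\hat X$ is weakly contractible. For orbifolds this is the terminology of \cite{Dav}. Background on groupoids and classifying spaces can be found in \cite{Hae84} and \cite{BH}. Lytchak \cite{Lyt} answered a question of Davis by showing that smooth contractible orbifolds are manifolds. He asked whether this remains true for non-smooth orbifolds and for \'etale groupoids of isometries. We answer both questions.

For the first one, no manifold structure is needed. All groupoids will be Hausdorff, locally compact and second countable, with open source map, and $|X|$ will denote the space of orbits. By an \emph{orbispace} we mean a proper groupoid $X$ with two properties. The space $|X|$ has finite covering dimension. Every $z\in|X|$ has a neighborhood over which $X$ is Morita equivalent to an action groupoid $K\ltimes V$, where $K$ is a compact Lie group, $V$ is locally contractible, and $z$ corresponds to a fixed point of $K$. We call $K\ltimes V$ a \emph{chart} at $z$.

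The \emph{$p$-rank} of a group is the largest $r$ for which it contains $(\Z/p)^r$. A groupoid has \emph{finite rank} if, for each prime $p$, the $p$-ranks of its isotropy groups are bounded.

\begin{thm}\label{main}
Let $X$ be an orbispace of finite rank. If $X$ is contractible or, more generally, if $H_i(\hat X;\Z)=0$ for all large $i$, then all isotropy groups of $X$ are trivial.
\end{thm}

This applies to complexes of finite groups of bounded rank over locally finite, finite-dimensional complexes. In the next two cases the rank condition is automatic. A \emph{topological orbifold} is a proper \'etale groupoid on a topological manifold. It need not be compact, effective or locally linear.

\begin{cor}\label{orb}
Contractible topological orbifolds and contractible proper Lie groupoids are manifolds. A connected topological orbifold $X$ with $\pi_i(\hat X)=0$ for all $i\geq 2$ is developable.
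\end{cor}

An \emph{\'etale groupoid of isometries} of a metric space $T$ is the groupoid $G$ of germs of a pseudogroup $\cH$ of locally distance preserving homeomorphisms between open subsets of $T$. It is \emph{complete} if any two points have neighborhoods $U$ and $V$ such that every germ in $G$ with source in $U$ and target in $V$ extends to a distance preserving element of $\cH$ defined on $U$. On Riemannian manifolds this is Haefliger's notion \cite{Hae85}. It is satisfied by orbifolds and by the holonomy of Riemannian foliations of complete manifolds.

\begin{thm}\label{iso}
Let $T$ be a topological manifold with a metric inducing its topology. Assume:
\begin{itemize}
\item[(HS)] every compact group of isometries of a connected open subset of $T$ is a Lie group.
\end{itemize}
Then every contractible complete \'etale groupoid of isometries of $T$ is Morita equivalent to a manifold.
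\end{thm}

Condition (HS) holds for Riemannian metrics by the theorem of Myers and Steenrod, and for all metrics in dimension three by \cite{Par13}. It is a special case of the Hilbert--Smith conjecture, so by the recent preprint \cite{OAI} it always holds. We make no other use of that preprint. Theorem~\ref{lie} below is a version of Theorem~\ref{iso} for singular spaces.

Section~\ref{examples} contains a contractible $3$-dimensional orbispace whose isotropy groups contain all finite groups. It also contains a contractible, non-developable groupoid of isometries of a Riemannian surface. Thus finite rank and completeness are both necessary.

Our main tool is Theorem~\ref{quillen}. It says that the mod $p$ cohomology of an orbispace of finite rank is determined, up to $p$-power roots and nilpotent elements, by the elementary abelian subgroups of the isotropy groups. Quillen \cite{Qui} proved this for global quotients by compact Lie groups, and his theorem gives a second proof of Lytchak's, as noted in \cite{LR}. Orbispaces with finite isotropy groups of bounded order are global quotients by Pardon's theorem \cite{Par22}. Here we assume neither a global quotient nor a bound on the orders. They are replaced by a uniform exponent in Quillen's theorem, which we obtain from a finiteness theorem of Symonds \cite{Sym}.

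The closest predecessor of Theorem~\ref{iso} is \cite{FGLT}. It shows that a Riemannian foliation of a complete contractible manifold has a closed leaf, and that all leaves are closed if some closed leaf has finitely generated fundamental group. Our proof needs neither smoothness nor finite generation. The passage to the closure of the groupoid comes from Molino's theory, see \cite{Sal} and, for metric spaces, \cite{AM}. The search for a point with large isotropy is a variant of Borel localization, as in \cite{FGLT}.

For orbifolds, finitely many homology groups suffice. Call an effective topological orbifold \emph{tame} if the following holds for the fixed set $F$ of each element of prime order in a chart: the manifold points of $F$ meet every non-empty connected open subset of $F$ in a non-empty connected set. Locally linear and piecewise linear orbifolds are tame.

\begin{prop}\label{conn}
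Let $X$ be an effective topological orbifold of dimension $n\geq 2$. If a prime $p$ divides the order of an isotropy group, then $H^i(\hat X;\F)\neq 0$ for some $0<i\leq (p-1)n$. If $X$ is tame and $H_i(\hat X;\Z)=0$ for $1\leq i\leq 2n-2$, then $X$ is a manifold.
\end{prop}

The bound $2n-2$ is the one proved for smooth orbifolds in the published version of \cite{Lyt}. The bound $n$ is stated for smooth orbifolds in its first arXiv version and in \cite{LR}, and we do not use it. We borrow from \cite{LR} the idea of taking the Euler class of a singular stratum of lowest codimension. The argument there uses untwisted coefficients, and the factor $2$ here comes from the possible non-orientability of the stratum. For orbifolds that are not tame we do not obtain a bound independent of $p$.

\section{Groups of bounded rank}

Fix a prime $p$. Cohomology has coefficients in $\F$ unless others are indicated. For a compact Lie group $K$, let $Q(K)$ be the graded ring of families $(y_E)$, where $E$ runs through the elementary abelian $p$-subgroups of $K$ and the classes $y_E\in H^*(BE)$ are compatible with inclusions and conjugations. Restriction defines a ring homomorphism $\rho\colon H^*(BK)\to Q(K)$.

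\begin{prop}\label{uniform}
For every $r$ there is a power $q$ of $p$ such that the following holds for all compact Lie groups $K$ of $p$-rank at most $r$.
\begin{itemize}
\item[(a)] Every homogeneous $u\in\ker\rho$ satisfies $u^q=0$.
\item[(b)] For every homogeneous $y\in Q(K)$, the power $y^q$ is in the image of $\rho$.
\end{itemize}
\end{prop}

\begin{proof}
For each single finite group such an exponent exists by \cite[Theorem 7.1]{Qui}.

Consider first the finite $p$-groups $P$ of $p$-rank at most $r$. Their abelian subgroups are generated by $r$ elements. Hence all their subgroups are generated by a number of elements bounded in terms of $r$; see \cite[III.12.3]{Hup} for odd $p$ and \cite{Man} for $p=2$. By \cite[Theorem 1.1]{Sym}, a class of finite $p$-groups with such a bound has only finitely many graded cohomology rings, up to isomorphism. Each of these rings is finitely generated and finite in every degree. An unstable action of the Steenrod algebra is determined by finitely many values on the generators. So only finitely many unstable algebras $H^*(BP)$ occur.

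For elementary abelian $E$, conjugacy classes of homomorphisms $E\to P$ correspond bijectively to maps of unstable algebras $H^*(BP)\to H^*(BE)$, by \cite[Section 3.1]{Lan}. The ring $Q(P)$ is the inverse limit of the rings $H^*(BE)$ over all these conjugacy classes, since a homomorphism factors through its image. Therefore $\rho$ is determined by the unstable algebra $H^*(BP)$, and one exponent $q$ works for all $P$. We show that it works for all $K$.

Let $S$ be an extension of a finite $p$-group by a torus $S^0$, with $p$-rank at most $r$. Choose a finite $p$-subgroup $P_0$ mapping onto $S/S^0$. Let $P_j$ be generated by $P_0$ and the elements of $S^0$ killed by $p^j$. The inclusion of the $p$-power torsion subgroup in $S^0$ induces an isomorphism on the mod $p$ homology of classifying spaces, and the quotient group is uniquely $p$-divisible. Hence $H^*(BS)=\varprojlim H^*(BP_j)$, and every finite $p$-subgroup of $S$ is conjugate into some $P_j$. This gives (a) for $S$. For (b), the preimages of $y^q|_{P_j}$ in $H^*(BP_j)$ form an inverse system of non-empty finite sets. Any element of its limit is a preimage of $y^q$.

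For general $K$, let $S$ be the preimage of a Sylow $p$-subgroup of the Weyl group in the normalizer of a maximal torus. The Euler characteristic $\chi=\chi(K/S)$ is prime to $p$, and restriction to $S$ followed by the transfer $\operatorname{tr}$ is multiplication by $\chi$. So restriction is injective, and (a) follows.

For (b), choose $w\in H^*(BS)$ with $\rho(w)=y^q|_S$, and let $E\subset K$ be elementary abelian. The double coset formula \cite{Fes} writes $\operatorname{tr}(w)|_E$ as an integral linear combination of transfers to $E$ of the restrictions of conjugates of $w$ to subgroups $E_i=E\cap g_iSg_i^{-1}$. Each such restriction equals $y_E^q|_{E_i}$, and its transfer is $[E:E_i]\,y_E^q$. The same formula applied to the class $1$ shows that the resulting coefficients add up to $\chi$. Thus $\rho(\chi^{-1}\operatorname{tr}(w))=y^q$.
\end{proof}

\section{Orbispaces}

Let $X$ be an orbispace with $\dim|X|=D$. For an open set $U\subset|X|$, let $\hat X_U\subset\hat X$ be its preimage. Let $K\ltimes V$ be a chart at $z$ with fixed point $v$. Then the spaces $\hat X_U$, for small $U\ni z$, are weakly equivalent to the Borel constructions of the invariant neighborhoods of $v$. These neighborhoods are cofinal among all neighborhoods of $v$, the space $V$ is locally contractible, and $BK$ is of finite type. So the Serre spectral sequence gives
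\begin{equation}\label{local}
\varinjlim_{U\ni z}H^*(\hat X_U)=H^*(BK),
\end{equation}
with coefficients in any field. The inverse of the restriction map is the pullback along the projection of the Borel construction to $BK$.

We also use a standard fact from dimension theory. Every open cover of the metrizable space $|X|$ is refined by an open cover consisting of $D+1$ families of pairwise disjoint sets. We call the unions $U_0,\dots,U_D$ of these families a \emph{colored refinement}.

Write $X_x$ for the isotropy group of an object $x$. Let $Q(X)$ be the graded ring of families $y=(y_x)$, $y_x\in Q(X_x)$, with two properties. They are invariant under conjugation by arrows. In every chart $K\ltimes V$ with fixed point $v$, the element $y_{v'}$ is the restriction of $y_v$ to the stabilizer of $v'$, for all $v'$ near $v$. By \eqref{local}, restriction defines a ring homomorphism $\rho\colon H^*(\hat X)\to Q(X)$.

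\begin{thm}\label{quillen}
Suppose that all isotropy groups of $X$ have $p$-rank at most $r$. There is a power $N$ of $p$, depending only on $p$, $r$ and $D$, such that $u^N=0$ for all homogeneous $u\in\ker\rho$, and $y^N$ is in the image of $\rho$ for all homogeneous $y\in Q(X)$.
\end{thm}

\begin{proof}
Take $q$ from Proposition~\ref{uniform} and a power $M\geq q(D+1)$ of $p$. Let $\rho(u)=0$. By Proposition~\ref{uniform}(a) and \eqref{local}, $u^q$ vanishes over a neighborhood of each point of $|X|$. It then vanishes over each member of a colored refinement, so $u^{q(D+1)}=0$ and $u^M=0$. The same holds over every open subset of $|X|$.

Let $y\in Q(X)$ be homogeneous. If both $p$ and the degree of $y$ are odd, then $y^2=0$. Otherwise all classes considered below commute. In a chart $K\ltimes V$ with fixed point $v$, choose a preimage of $y_v^q$ in $H^*(BK)$ and pull it back to the Borel construction. Near $v$, the resulting class is mapped to $y^q$. Passing to a colored refinement, we get classes over $U_0,\dots,U_D$ that are mapped to $y^q$.

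Suppose that classes $w$ over $U$ and $w'$ over $U'$ are both mapped to $y^m$. Over $U\cap U'$ we have $w^M-w'^M=(w-w')^M=0$. By the Mayer--Vietoris sequence, $w^M$ and $w'^M$ are the restrictions of one class over $U\cup U'$, which is mapped to $y^{mM}$. After $D$ such steps we obtain a preimage of $y^{qM^D}$. So $N=qM^{D+1}$ has both properties.
\end{proof}

\begin{cor}\label{detect}
Suppose that the $p$-ranks of the isotropy groups of $X$ have a finite maximum $r$. Then $r$ is the maximal number of algebraically independent homogeneous classes of even degree in $H^*(\hat X)$. If $r>0$, there is a class of positive degree whose restriction to every subgroup of order $p$ of an isotropy group is not nilpotent.
\end{cor}

\begin{proof}
For $E\cong(\Z/p)^s$ with $s\leq r$, let $c(E)\in H^*(BE)$ be the total Chern class of $p^{r-s}$ copies of the regular representation. These classes are compatible with all injective homomorphisms, so their homogeneous components are elements of $Q(X)$. For $s=1$ we have $c(E)=1-\xi^{(p-1)p^{r-1}}$, where $\xi$ generates $H^2(BE)$. For $s=r$, the ring $H^*(BE)$ is finite over the subring generated by the components, so $r$ of them are algebraically independent. Theorem~\ref{quillen} lifts powers of all components to $H^*(\hat X)$. This proves the last claim and the lower bound.

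Conversely, take homogeneous classes $u_0,\dots,u_r$ of even degree. Up to isomorphism there are only finitely many tuples $(E,u_0|_E,\dots,u_r|_E)$. Each satisfies a non-trivial homogeneous polynomial relation. The product of these relations, evaluated on the $u_i$, lies in $\ker\rho$ and is therefore nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A non-trivial compact Lie group has an element of prime order $p$. If some isotropy group has one, then $H^i(\hat X;\F)\neq0$ for infinitely many $i$ by Corollary~\ref{detect}. This contradicts the assumption.
\end{proof}

We recall some Smith theory from \cite[Chapters V and XIII]{Bor}. Let an elementary abelian $p$-group $E$ act on an $n$-dimensional cohomology manifold over $\F$, with a fixed point $x$. The components of the fixed set of a subgroup $E'$ are again cohomology manifolds over $\F$. In particular they are locally connected and have a locally constant orientation sheaf of rank one. Let $n(E')$ be the dimension of this fixed set at $x$. Then $n(E')=n$ only if $E'$ acts trivially near $x$, and Borel's formula says that
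\begin{equation}\label{borel}
n-n(E)=\sum_{[E:E']=p}\bigl(n(E')-n(E)\bigr).
\end{equation}
At most $n$ summands are non-zero. Let $E_0$ be the intersection of the corresponding subgroups. Comparing \eqref{borel} with the formula for the action of $E/E_0$ on the fixed set of $E_0$, we get $n(E_0)=n$. Hence \emph{$E$ has rank at most $n$ if it acts effectively on the germ at $x$}.

We also use Newman's theorem \cite{Dre}: a homeomorphism of finite order of a connected manifold that fixes a non-empty open set pointwise is the identity.

\begin{proof}[Proof of Corollary~\ref{orb}]
Let $X$ be a connected topological orbifold of dimension $n$. Let $N_x\subset X_x$ be the subgroup acting trivially near $x$. By Newman's theorem its isomorphism type is locally constant, hence constant. Since $X_x/N_x$ has $p$-rank at most $n$, the orbispace $X$ has finite rank.

A proper Lie groupoid has charts $K\ltimes V$ in which $V$ is a representation \cite{CS}. Overlapping charts have isomorphic principal isotropy groups. So, in the connected case, these are all isomorphic to one group $K_0$. The kernel of the representation $V$ lies in $K_0$, so the $p$-rank of $K$ exceeds that of $K_0$ by at most $\dim V$. Again the rank is finite.

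Theorem~\ref{main} now gives the first claim. For the second, apply the first to the universal covering orbifold.
\end{proof}

\section{Groupoids of isometries}

Let $G$ be an \'etale groupoid whose space of objects $T$ is locally contractible and finite-dimensional. We denote source and target by $s$ and $t$, and classifying spaces by $B$. A \emph{Lie closure} of $G$ is a proper groupoid $\bar G$ on $T$ that contains $G$ as a subgroupoid, with continuous inclusion, and satisfies the following conditions.
\begin{itemize}
\item[(i)] $G$ is dense in every fiber of $s\colon\bar G\to T$.
\item[(ii)] Every point of $T$ has an open neighborhood $U$ with an open embedding $e\colon L\times U\to\bar G$, where $L$ is an open neighborhood of $1$ in a Lie group. The arrow $e(l,y)$ has source $y$, and we write $l\cdot y$ for its target. The arrow $e(1,y)$ is a unit, and $e(l',l\cdot y)\,e(l,y)=e(l'l,y)$ whenever both sides are defined. Moreover, $e^{-1}(G)=\Lambda\times U$ for a subset $\Lambda\subset L$.
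\end{itemize}
The set $\Lambda$ is countable and dense in $L$. The following is due to Salem \cite{Sal} in the Riemannian case.

\begin{prop}\label{closure}
Let $T$ be an $n$-manifold with a metric satisfying \textup{(HS)}. Every complete \'etale groupoid of isometries $G$ of $T$ has a Lie closure, whose isotropy groups have $p$-rank at most $n$ for all $p$.
\end{prop}

\begin{proof}
We first prove \emph{unique continuation}: two local isometries $h_1,h_2$ with the same connected domain agree if they agree on a non-empty open set. Otherwise, let $y$ be a boundary point, in the domain, of the set where their germs agree. Then $h_1^{-1}h_2$ fixes $y$ and preserves the component of $y$ in a small ball around $y$. It generates a group of isometries of this component with compact closure. This closure is a Lie group by (HS), and it fixes an open set pointwise. It is trivial by Newman's theorem, since elements of finite order are dense in it. This contradicts the choice of $y$.

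Let $U,V$ be as in the definition of completeness, small and connected. Consider the distance preserving elements $h$ of $\cH$ that are defined on $U$ and for which $h(U)$ meets $V$. By the Arzel\`a--Ascoli theorem, their closure $\cH_{U,V}$ in the uniform topology is compact. Its elements are open maps by invariance of domain.

Let $\bar G$ be the set of germs of uniform limits of distance preserving elements of $\cH$. By completeness and unique continuation, every such germ with source in $U$ and target in $V$ extends to a unique element of $\cH_{U,V}$. This element belongs to $\cH$ if and only if the germ belongs to $G$. Compactness and unique continuation also show that a sequence in $\cH_{U,V}$ converges as soon as it converges on some non-empty open subset of $U$. It follows that $\bar G$ is a topological groupoid whose part over $U\times V$ is
\[
\{(h,y)\in\cH_{U,V}\times U: h(y)\in V\}.
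\]
It is proper and satisfies (i).

Now let $U$ and $V$ both be neighborhoods of $x$. Composition and inversion of germs near $x$, followed by extension to $U$, make a neighborhood of the identity in $\cH_{U,V}$ into a locally compact local group. We claim that it has no small subgroups.

Fix a connected open neighborhood $U'$ of $x$, relatively compact in $U$ and in a Euclidean chart. Let $\Gamma$ be a subgroup contained in a sufficiently small compact neighborhood of the identity. We may assume that $\Gamma$ is closed. It acts effectively and isometrically on the connected open set $\Gamma U'$, so it is a Lie group by (HS). All its orbits are small compared with the inradius of $U'$. By the quantitative form of Newman's theorem \cite{Dre}, it has no element of prime order, and so it is trivial.

A locally compact local group without small subgroups is locally isomorphic to a Lie group \cite{Gol}. This gives (ii). Finally, $\bar G_x$ acts effectively on the germ of $T$ at $x$, so its $p$-rank is at most $n$.
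\end{proof}

Theorem~\ref{iso} follows from Proposition~\ref{closure} and the next result.

\begin{thm}\label{lie}
Let $G$ have a Lie closure $\bar G$ of finite rank. If $G$ is contractible, then $G=\bar G$ and all isotropy groups are trivial.
\end{thm}

\begin{proof}
\emph{Step 1. The local Lie groups are abelian.}
Compare two embeddings as in (ii), or one embedding with the conjugate of another by a local bisection of $G$. Near the units, the transition map sends $(l,y)$ to a pair with first entry $\varphi(l,y)$. For $l\in\Lambda$, the values $\varphi(l,y)$ lie in a countable set, so they are locally independent of $y$. By density this holds for all small $l$. Hence $\varphi$ is a local isomorphism of Lie groups.

The Lie algebras thus form a locally constant $G$-equivariant sheaf on $T$, on which $e(\lambda,y)$ acts by $\operatorname{Ad}\lambda$ for $\lambda\in\Lambda$. Since $BG$ is simply connected, this sheaf is constant and $G$ acts trivially. By density of $\Lambda$, its stalk is an abelian Lie algebra $\fa\cong\R^k$. From now on we write $e(v,y)$ and $v\cdot y$ with small $v\in\fa$. For each local bisection $\gamma$ of $G$ we have
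\begin{equation}\label{comm}
\gamma(v\cdot y)\,e(v,y)=e(v,t\gamma(y))\,\gamma(y)
\end{equation}
for small $v$, locally uniformly in $y$.

\smallskip
\emph{Step 2. A homomorphism with kernel $G$.}
The germ of $\Lambda\subset\fa$ at $0$ is the same at all points of $T$. Sums and differences of small elements of $\Lambda$ lie in $\Lambda$. Fix one embedding $e$ and a small $\varepsilon>0$. Let $A\subset\fa$ be the countable dense subgroup generated by the elements of $\Lambda$ of norm at most $\varepsilon$. Suppose that a sum of such elements has norm at most $\varepsilon$. By the Steinitz rearrangement lemma it can be reordered so that all partial sums have norm at most $2k\varepsilon$. Hence the sum lies in $\Lambda$. So $A$ and $\Lambda$ agree near $0$.

By (i), every $h\in\bar G$ can be written as $h=e(v,y)g$, with $g\in G$ and $v$ arbitrarily small. Put $\psi(h)=v+A\in\fa/A$. For two such expressions we have $e(v-v',y)\in G$, hence $v-v'\in A$. So $\psi$ is well defined. It has kernel $G$, and it is a homomorphism by \eqref{comm}. A neighborhood of $h$ is parametrized by
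\begin{equation}\label{param}
(v,y)\longmapsto e(v,t\gamma(y))\,\gamma(y),
\end{equation}
where $\gamma$ is a local bisection of $G$. The coordinate $v$ is a continuous local lift of $\psi$. Two continuous local lifts differ by a locally constant function with values in $A$.

\smallskip
\emph{Step 3. The space $B\bar G$ is a $K(A,2)$.}
Consider the groupoid
\[
\tilde G=\{(h,v)\in\bar G\times\fa:\psi(h)=v+A\},
\]
with the topology in which the graphs of continuous local lifts of $\psi$ are open. It is a covering space of $\bar G$ and a central extension of $\bar G$ by the discrete group $A$. The nerve of $A$ acts freely on the nerve of $\tilde G$, with quotient the nerve of $\bar G$. So the homotopy fiber of $B\tilde G\to B\bar G$ is $BA$.

Let $\tilde G$ act on $T\times\fa$ by $(h,v)(s(h),w)=(t(h),w+v)$. The nerve of the action groupoid is, in each degree, the product of the nerve of $\tilde G$ with $\fa$. Its classifying space is therefore weakly equivalent to $B\tilde G$. The restriction of the action groupoid to $T\times\{0\}$ is $G$. Moreover, $(h,v)\mapsto(t(h),v)$ is a local homeomorphism $\tilde G\to T\times\fa$ by \eqref{param}, and it is onto because $A$ is dense. So the action groupoid is Morita equivalent to $G$. Thus $B\tilde G$ is weakly contractible, and $B\bar G$ is a $K(A,2)$.

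\smallskip
\emph{Step 4. The groupoid $\bar G$ is an orbispace.}
Fix $x\in T$. The group $K=\bar G_x$ is compact. Near the identity it is a closed local subgroup of $\fa$. So it is a Lie group, whose identity component $K^0$ is a torus with Lie algebra $\fk_x\subset\fa$.

Call a local bisection of $\bar G$ \emph{flat} if the local lifts of $\psi$ are locally constant on it. In the coordinates \eqref{param} these are the slices on which $v$ is constant. Products of flat bisections are flat, and flat bisections satisfy \eqref{comm}. For $\kappa\in K$, let $y\mapsto\kappa(y)$ be the flat bisection through $\kappa$. By compactness of $K$, these bisections define a continuous action of $K$ on a neighborhood of $x$. It commutes with the local action of $\fa$.

Choose a complement $\fb$ of $\fk_x$ in $\fa$. The map $(b,\kappa,y)\mapsto e(b,\kappa y)\,\kappa(y)$ identifies a neighborhood of $\{0\}\times K\times\{x\}$ in $\fb\times K\times T$ with a neighborhood of $K$ in $\bar G$. By properness, the latter contains all arrows with source and target near $x$.

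Take a small ball $\fb_0\subset\fb$ around $0$, and a $K$-invariant continuous function $\phi\geq0$ with $\phi(x)>0$. Choose its support so small that $\phi(b\cdot y)=0$ for $b$ near $\partial\fb_0$ and $y$ near $x$. The function
\[
f(y)=\int_{\fb_0}b\,\phi(b\cdot y)\,db\Big/\int_{\fb_0}\phi(b\cdot y)\,db
\]
is $K$-invariant and satisfies $f(b\cdot y)=f(y)-b$ near $x$. Let $V$ be a small invariant neighborhood of $x$ in $f^{-1}(f(x))$. Then $(b,y)\mapsto b\cdot y$ identifies the product of a ball in $\fb$ and $V$ with a neighborhood of $x$. In particular, $V$ is locally contractible. The restriction of $\bar G$ to $V$ is $K\ltimes V$, so this is a chart. Finally, $\dim V/K\leq\dim V\leq\dim T$ by \cite{Pal}.

Let $\Pi_x\subset\fk_x$ be the kernel of $\exp\colon\fk_x\to K^0$. Since $\psi(\exp v)=v+A$, we have $\Pi_x\subset A$. For $v\in\Pi_x$, the loop $\tau\mapsto\exp(\tau v)$ lifts to a path in $\tilde G$ from $(1,0)$ to $(1,v)$. So $\pi_2(BK^0)\to\pi_2(B\bar G)$ is, up to sign, the inclusion $\Pi_x\to A$.

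\smallskip
\emph{Step 5. Let $C\subset\Hom(A,\R)$ be a finite-dimensional subspace that restricts onto $\Hom(\Pi_x,\R)$ for every $x$. Then $C=\Hom(A,\R)$.}

By Step 3, $H^*(B\bar G;\R)$ is the ring of polynomial functions on $A\otimes\R$, with the linear functions $\Hom(A,\R)$ in degree $2$. If the dimension is infinite, this means sums of finitely many homogeneous functions that are polynomial on each finite-dimensional subspace.

For open $U\subset|\bar G|$, let $\Omega(U)$ be Sullivan's commutative algebra of real polynomial forms on the singular complex of the preimage of $U$ in $B\bar G$. Represent a basis of $C$ by closed forms $c_1,\dots,c_m$. Let $\mathcal K(U)$ be the Koszul algebra obtained from $\Omega(U)$ by adjoining exterior generators $\theta_i$ of degree $1$ with $d\theta_i=c_i$. The classes of the $c_i$ form a regular sequence. Hence the cohomology of $\mathcal K(|\bar G|)$ is the ring of polynomial functions on the annihilator $C^\perp\subset A\otimes\R$.

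Let $u$ be a closed form representing an element of $\Hom(A,\R)$. Given $x$, some combination $u-\sum\lambda_ic_i$ vanishes on $\Pi_x$. It then vanishes in $H^2(B\bar G_x;\R)$, which embeds in $\Hom(\Pi_x,\R)$. By \eqref{local}, it is exact over a neighborhood $U$ of the orbit of $x$. So $u$ is exact in $\mathcal K(U)$.

It follows that $u$ is exact in $\mathcal K(U_j)$ for each member of a colored refinement $U_0,\dots,U_D$. Polynomial forms extend from subcomplexes. So, for each $j$, the form $u$ is cohomologous in $\mathcal K(|\bar G|)$ to an element that vanishes over $U_j$. The product of these $D+1$ elements vanishes on the subcomplex of simplices lying over some $U_j$. Restriction to this subcomplex is a quasi-isomorphism, also for the Koszul algebras. Hence $u^{D+1}$ is exact in $\mathcal K(|\bar G|)$. Therefore the class of $u$ vanishes on $C^\perp$, that is, it belongs to $C$.

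\smallskip
\emph{Step 6. Conclusion.}
Suppose that $k>0$. Since $\Pi_x$ is a lattice in $\fk_x\subset\fa$, Step 5 applies to $C=\fa^*$. So $\Hom(A,\R)=\fa^*$, and $A$ has rank $k$.

Every $\fk_x$ is spanned by finitely many elements of $A$, so there are only countably many of these subspaces. If all were proper, some $v\in\fa$ would lie in none of them. The annihilator of $v$ in $\fa^*$ would then contradict Step 5. Hence $\fk_x=\fa$ for some $x$, and $A/\Pi_x$ is a torsion group. It is non-trivial, because $A$ is dense and $\Pi_x$ is discrete.

Choose a prime $p$ and $a\in A\setminus\Pi_x$ with $pa\in\Pi_x$. Then $\exp a$ generates a subgroup $P\subset\bar G_x$ of order $p$. Since $\psi(\exp a)=0$, we have $P\subset G$. So $BP\to B\bar G$ factors through the contractible space $BG$. This contradicts Corollary~\ref{detect} for the orbispace $\bar G$.

Thus $k=0$ and $G=\bar G$. Theorem~\ref{main} finishes the proof.
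\end{proof}

\section{Connectivity}

\begin{proof}[Proof of Proposition~\ref{conn}]
Let $X$ be given by a proper \'etale groupoid $G$ on the manifold $T$. The cohomology of $\hat X$ can be computed with $G$-equivariant sheaves on $T$, see \cite{Moe}. Let $c>0$ be the smallest codimension, at any point $x$, of the fixed set of a subgroup of order $p$ in $G_x$. Let $S$ be the $G$-space of pairs $(x,P)$ for which this codimension is $c$, and let $i\colon S\to T$ be the projection. Over a chart, $S$ is a finite disjoint union of closed $(n-c)$-dimensional cohomology manifolds. In particular, $i_*$ is exact.

For an equivariant sheaf $\mathcal I$ on $T$, let $i^!\mathcal I$ be the sheaf on $S$ whose stalk at $(x,P)$ consists of the germs at $x$ of sections supported in the fixed set of $P$. There is a summation map $i_*i^!\mathcal I\to\mathcal I$ and an inclusion $i^!\mathcal I\to i^*\mathcal I$. Apply this to an injective resolution of $\F$. By Alexander duality, the resulting complex on $S$ has a single cohomology sheaf $\cN$, in degree $c$. It is the local system of rank one given by the quotient of the mod $p$ orientation sheaves of $S$ and $T$. The two maps yield a Gysin homomorphism and an Euler class,
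\[
i_!\colon H^m_G(S;\cN)\to H^{m+c}(\hat X),\qquad \epsilon\in H^c_G(S;\cN^{-1}).
\]

\emph{Claim: if $\cN^{\otimes j}$ is trivial, $j\geq1$, then the class $u=i_!(\epsilon^{j-1})\in H^{jc}(\hat X)$ is not zero.}

Fix $(x,P)\in S$ and a small chart $V$ at $x$. The restriction of $u$ to $P\ltimes V$ is a sum over the $P$-conjugacy classes of subgroups $P'$ with $(x,P')\in S$. We restrict each term to $BP$ at the point $x$.

If $P$ does not normalize $P'$, the term is a transfer from $H^{jc}(V)$. Its restriction is a transfer from the cohomology of a point in positive degree, and so it vanishes.

If $P$ normalizes $P'\neq P$, then $E=PP'$ is elementary abelian of rank $2$. Suppose that $V^P\subset V^{P'}$ near $x$. Then $n(E)=n-c$. By minimality of $c$, every subgroup $E'\subset E$ of order $p$ has $n(E')=n-c$ too, and \eqref{borel} gives $c=0$, which is false. So there are points $y\in V^P\setminus V^{P'}$ arbitrarily close to $x$. The term is supported in $V^{P'}$, so its restriction to $BP$ at $y$ vanishes. By \eqref{local}, its restriction at $x$ vanishes as well.

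For $P'=P$ the restriction is $\epsilon_x^j$, where $\epsilon_x\in H^c(BP)$ is the restriction of $\epsilon$. In the limit over all small $V$, the sequence of the pair $(V,V\setminus V^P)$ becomes
\[
\cdots\to H^{m-c}(BP)\xrightarrow{\ \epsilon_x\ }H^m(BP)\to\varinjlim H^m\bigl((V\setminus V^P)/P\bigr)\to\cdots.
\]
The last group vanishes for $m>n$. So multiplication by $\epsilon_x$ is bijective in high degrees, and $\epsilon_x^j\neq0$. This proves the claim.

We may always take $j=p-1$, which gives the first statement.

Now let $X$ be tame. Over the manifold points of $S$, the sheaf $\cN$ is the reduction of an integral orientation sheaf, so $\cN^{\otimes2}$ has a canonical trivialization there. By tameness it extends uniquely to $S$. Thus $H^{2c}(\hat X)\neq0$, which contradicts the hypothesis if $c\leq n-1$. If $c=n$, then $S$ is discrete and $\cN$ is the inverse of the restricted orientation sheaf of $T$. It is trivial because $H_1(\hat X;\Z)=0$. Hence $H^n(\hat X)\neq0$, again a contradiction. So no prime divides the order of an isotropy group.
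\end{proof}

\section{Examples and problems}\label{examples}

\begin{ex}
\emph{A contractible orbispace of infinite rank.}
Let $\Gamma$ be Hall's universal locally finite group \cite{Hal}. It is countable and simple, and contains every finite group. If $F\subset F'$ are finite groups, every embedding of $F$ in $\Gamma$ extends to $F'$.

The three embeddings $f\mapsto(f,1),(1,f),(f,f)$ of a finite group $F$ in $F\times F$ become conjugate in the symmetric group of the set $F\times F$. Hence $\Gamma$ is mitotic, and therefore acyclic, by \cite{BDH}.

Write $\Gamma$ as an increasing union of finite groups $\Gamma_j$. The ray of groups whose $j$-th vertex and edge carry $\Gamma_j$ is a one-dimensional orbispace with classifying space $B\Gamma$. Every homotopy class of maps from a sphere to the classifying space is represented by a morphism to the groupoid \cite{Hae84}. So we can attach cells with trivial isotropy.

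Attach a $2$-cell along a non-trivial element of $\Gamma$. The new classifying space is simply connected and has the homology of $S^2$. Then attach a $3$-cell along a generator of $\pi_2$. The result is a contractible $3$-dimensional orbispace, and every finite group lies in one of its isotropy groups.
\end{ex}

\begin{ex}
\emph{A contractible, non-developable groupoid of isometries.}
Let $\alpha/2\pi$ be irrational, and let $\Z$ act on $\R^2$ through the rotation by $\alpha$. Choose a Riemannian open disc $\Delta$ whose end has a neighborhood $Z$ isometric to $(1,2)\times\R/\alpha\Z$ with the flat metric $dr^2+r^2d\varphi^2$. Let $G$ be the groupoid of isometries of $\R^2\sqcup\Delta$ generated by the rotation and by the local branches of the map $(r,\varphi)\mapsto re^{i\varphi}$ from $Z$ to $\R^2$.

The restriction of $G$ to $\R^2$ is $\Z\ltimes\R^2$, so the origin has isotropy group $\Z$. The saturation of $\R^2$ is the complement of the closed disc $\Delta\setminus Z$, whose points carry only unit arrows. By van Kampen's theorem and excision, $BG$ has the fundamental group and the homology of the homotopy pushout of $B\Z\leftarrow Z\to\Delta$. The left map is a homotopy equivalence, so $G$ is contractible. Being simply connected with non-trivial isotropy, it is not developable.
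\end{ex}

Two questions remain open here. The first would have a positive answer, by the proof of Proposition~\ref{conn}, if the order of the local system $\cN$ were bounded in terms of $n$.

\begin{quest}
Is the connectivity of a bad effective topological orbifold bounded in terms of its dimension alone?
\end{quest}

\begin{quest}
Is there a contractible orbispace whose isotropy groups are finite abelian groups, not all of them trivial?
\end{quest}

\end{document}
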